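\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Cl}[Thm]{Claim}
\newtheorem{OP}[Thm]{Open Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\rmax}{r^{\max}}
\newcommand{\rgen}{r^{\mathrm{gen}}}

\title{Sums of powers via local Dirac mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many $k$-th powers are needed to represent an arbitrary complex
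form of degree $kd$. For every $d\ge2$ and any number of variables, we show
that the answer is asymptotic to the parameter count as $k\to\infty$. For
binary forms this gives $kd/(d+1)+o(k)$ and disproves Shapiro's conjecture
that the answer equals $k$. We then use Prony's method to write every
polynomial, and every entire function, as a sum of $k/2+o(k)$ $k$-th powers.
This halves the classical bound in Heilbronn's problem, which was expected to
be optimal. An explicit example shows that six seventh powers suffice.
\end{abstract}

\maketitle

\section{Introduction}

Decompositions of polynomials into sums of powers are studied in algebraic
geometry, number theory and complex analysis; see \cite{FOS12,NS79,Hay85}.
Dimension counts say a great deal about the decompositions of a general
polynomial, but little about the worst case. Here we approach the worst case
through moments of local Dirac mixtures.

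The \emph{$k$-rank} of a complex form $F$ of degree $kd$ in $n+1$ variables is
the least $s$ such that
\[
  F=f_1^k+\dots+f_s^k
\]
with forms $f_j$ of degree $d$. We write $\rgen_k(n,d)$ for the $k$-rank of a
general form and $\rmax_k(n,d)$ for the largest $k$-rank. Counting parameters
gives
\[
  R_k(n,d):=\binom{kd+n}{n}\Big/\binom{d+n}{n}\le\rgen_k(n,d)\le\rmax_k(n,d).
\]
The generic rank is fairly well understood. It is at most $k^n$ \cite{FOS12},
it equals $\lceil R_k(1,d)\rceil$ for binary forms \cite{Rez13,LORS19}, and in
general it exceeds $R_k(n,d)$ by an amount bounded independently of $k$
\cite{BC23}.

The problem of finding the maximal rank was posed by Fr\"oberg, Ottaviani and
Shapiro \cite[Problem~2]{FOS12}. Blekherman and Teitler \cite{BT15} showed
that it is at most twice the generic rank. For binary forms, Shapiro
conjectured that
\begin{equation}\label{eq:shapiro}
  \rmax_k(1,d)=k\qquad\text{for all $k$ and $d$},
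\end{equation}
as is classically true for $d=1$; see \cite{LORS19}. The version in
\cite[Conjecture~1.9]{FLOS18} adds that the monomial $xy^{kd-1}$ attains this
value. The upper bound in \eqref{eq:shapiro} was verified in small cases in
\cite{LORS19,BDOV20}. Recently, Brosch and Shapiro \cite{BS26} proved
$\rmax_k(n,d)\le k^n$ in full generality. This determines the maximal rank
when $d$ is large compared with $k$, and they ask for a conjecture describing
it in general. For fixed $d$ and large $k$, both of these upper bounds exceed
$R_k(n,d)$ by a constant factor.

An older question arises when the degrees of the summands are unrestricted.
Let $w(k)$ be the least number of $k$-th powers in $\C[t]$ whose sum is $t$.
By substitution, every polynomial and every entire function is a sum of $w(k)$
$k$-th powers. Heilbronn asked for the optimal number in the case of entire
functions \cite[Problem~2.26]{Hay67}. The classical bounds are
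$\sqrt k\le w(k)\le k$; see \cite{NS79,Hay85}. The upper bound has been
conjectured to be the true value; see \cite{NS79,Kim05}. The assertion about
$xy^{kd-1}$ above, taken for all $d$, is the homogeneous version of this
conjecture.

Our starting point is the work of Grosdos Koutsoumpelias and Wageringel
\cite{GW18} on local Dirac mixtures, that is, combinations of a Dirac measure
and its derivatives. They treat points on osculating spaces of the Veronese
curve as moment vectors of such mixtures, and recover the mixtures by Prony's
method and confluent Vandermonde systems. The link with our problem is that
these osculating spaces are tangent spaces to the variety of $k$-th powers,
as was used for the generic rank in \cite{FOS12}.

In Section~\ref{sec:max} we determine the maximal rank asymptotically. We
prove that
\[
  \rmax_k(n,d)=(1+o(1))\,R_k(n,d)\qquad(k\to\infty)
\]
for all $n\ge1$ and $d\ge2$. In particular, \eqref{eq:shapiro} fails for every
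$d\ge2$ once $k$ is large. The new ingredient is a linear relation among
$k$-th powers that comes from quadratic Gauss sums.

In Section~\ref{sec:heilbronn} we turn to Heilbronn's problem and show that
\[
  w(k)\le \tfrac k2+O_\varepsilon\bigl(k^{3/4+\varepsilon}\bigr).
\]
We also write $t$ as a sum of six seventh powers of cubics.
Section~\ref{sec:appl} draws the consequences for the questions of
\cite{FLOS18} and for entire functions.

\section{Preliminaries}

\subsection{Moments}

We dehomogenize throughout and write $P_d$ for the space of complex
polynomials of degree at most $d$ in $n$ variables. Put $K=kd$ and
$D=\dim P_d=\binom{d+n}{n}$, where $k\ge2$. The \emph{moments} $m_\alpha(F)$
of $F\in P_K$ are defined by
\[
  F=\sum_{|\alpha|\le K}\frac{K!}{\alpha!\,(K-|\alpha|)!}\,
  m_\alpha(F)\,t^\alpha ,
\]
where $\alpha\in\N^n$, $\N=\{0,1,\dots\}$ and
$|\alpha|=\alpha_1+\dots+\alpha_n$. For a point $\xi$ of the torus
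$T=(\C^\times)^n$, let $L_\xi=1+\xi_1t_1+\dots+\xi_nt_n$. Then $L_\xi^K$ has
the moments $\xi^\alpha$ of the Dirac measure at $\xi$. More generally, the
multinomial theorem gives
\begin{equation}\label{eq:moments}
  m_\alpha\bigl(\xi^\beta t^\beta L_\xi^{K-|\beta|}\bigr)
  =\xi^\alpha\,\frac{(\alpha)_\beta}{(K)_{|\beta|}}
  \qquad(|\beta|\le K).
\end{equation}
Here $(a)_b=a(a-1)\cdots(a-b+1)$ and
$(\alpha)_\beta=\prod_j(\alpha_j)_{\beta_j}$.

\begin{Def}
A \emph{local Dirac mixture} of order at most $d$ at $\xi$ is a functional
$p\mapsto(\Lambda(\partial)p)(\xi)$ on polynomials, with $\Lambda\in P_d$. Its
moments are its values on the monomials.
\end{Def}

The $(\alpha)_\beta$ with $|\beta|\le d$ form a basis of the polynomials of
degree at most $d$ in $\alpha$. So for $\xi\in T$, the moment vectors of these
local mixtures are exactly
\begin{equation}\label{eq:local}
  \alpha\longmapsto\xi^\alpha G(\alpha),\qquad G\in P_d.
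\end{equation}
The polynomials $t^\beta L_\xi^{d-|\beta|}$ form a basis of $P_d$. Hence, by
\eqref{eq:moments}, the vectors \eqref{eq:local} are also the moment vectors
of the elements of $(L_\xi^d)^{k-1}P_d$.

\begin{Prop}\label{prop:span}
Let $q,J$ be positive integers with $JD\ge\binom{q-1+n}{n}$, and let
$\xi_1,\dots,\xi_J\in T$. The vectors \eqref{eq:local} at these points span
all functions on $\{\alpha\in\N^n:|\alpha|<q\}$ in each of the following
cases:
\begin{enumerate}
\item[(a)] $n=1$ and the points are distinct;
\item[(b)] $q\ge q_0(n,d)$ and the points are general.
\end{enumerate}
\end{Prop}

\begin{proof}
A linear form annihilating these vectors is the coefficient vector of a
polynomial of degree less than $q$ whose derivatives of order at most $d$
vanish at every $\xi_j$. In case (a), it has $J(d+1)\ge q$ zeros counted with
multiplicity, so it is zero. This is the confluent Vandermonde argument of
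\cite[Section~5.3]{GW18}.

For (b) we use the asymptotic theorem of Alexander and Hirschowitz
\cite[Theorem~1.1]{AH00}. Given $n$ and a bound on the multiplicities, it
provides a degree from which on the restriction of forms to any general union
of fat points in $\mathbb P^n$ has maximal rank. A point of multiplicity $d+1$
has length $D$, so in our situation the restriction is injective.
\end{proof}

\subsection{Regular zeros}

To pass from tangent spaces to all forms we use the following standard
principle. Part (a) also underlies \cite{BS26}, and part (b) is a version of
the bound in \cite{BT15}.

\begin{Lem}\label{lem:regular}
Let $\lambda\colon P_K\to V$ be a linear map, and let $f_1,\dots,f_s\in P_d$
satisfy
\[
  \lambda\bigl(f_1^{k-1}P_d+\dots+f_s^{k-1}P_d\bigr)=V.
\]
\begin{enumerate}
\item[(a)] If $\lambda(\sum_jc_jf_j^k)=0$ with all $c_j\ne0$, then every
element of $V$ is the image of a sum of $s$ $k$-th powers of elements of
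$P_d$.
\item[(b)] In any case, every element of $V$ is the image of a sum of $2s$
such powers.
\end{enumerate}
\end{Lem}

\begin{proof}
In (a), the map $(g_j)\mapsto\lambda(\sum_jc_jg_j^k)$ vanishes at $(f_j)$ and
is a submersion there. Its image therefore contains a neighbourhood of $0$.
The image is stable under scalar multiplication, so it is all of $V$. The
constants $c_j$ can be absorbed into the powers. For (b), apply (a) to the
relation $\sum_jf_j^k-\sum_jf_j^k=0$.
\end{proof}

\section{Maximal rank}\label{sec:max}

\subsection{The asymptotic formula}

This section is devoted to the following result.

\begin{Thm}\label{thm:main}
Let $n\ge1$ and $d\ge2$. Then
\[
  \lim_{k\to\infty}\frac{\rmax_k(n,d)}{R_k(n,d)}=1.
\]
\end{Thm}

For comparison, we state the closest earlier result. It is not needed in the
proof.

\begin{Thm}[Brosch and Shapiro \cite{BS26}]\label{thm:BS}
For all $n,d\ge1$ and $k\ge2$, one has $\rmax_k(n,d)\le k^n$.
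\end{Thm}

Theorem~\ref{thm:BS} bounds the upper limit of the ratio by
$\prod_{j=1}^n(1+j/d)$. In most cases it is proved by finding a regular zero
among the diagonal translates of a single form. We too use translates by roots
of unity, a device that already appears in \cite{FOS12}.

Our plan is as follows. Proposition~\ref{prop:span} yields about $R_k(n,d)$
powers whose tangent spaces span $P_K$. To apply Lemma~\ref{lem:regular}(a),
we need a relation in which all of them occur, and repeating each power would
double the count. A Gauss sum shows that a single quadratic phase is a
combination of $N^n$ characters with no zero coefficient. We realize both the
characters and the quadratic phase, approximately, as moments of $k$-th
powers. One additional power then serves $N^n$ of the original ones.

We begin with the approximation. For $\xi\in T$ and
$H=\sum_\beta h_\beta x^\beta\in P_d$, define elements of $P_d$ by
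\[
  H^\xi=\sum_\beta h_\beta\,\xi^\beta t^\beta L_\xi^{d-|\beta|},
  \qquad f_{\xi,H}=L_\xi^d+\tfrac1kH^\xi.
\]

\begin{Lem}\label{lem:limit}
For $G,H\in P_d$ we have
\[
  m_\alpha(f_{\xi,H}^k)=\xi^\alpha E_\alpha(H),\qquad
  m_\alpha(f_{\xi,H}^{k-1}G^\xi)=\xi^\alpha E_\alpha(H;G),
\]
where the factors $E_\alpha$ do not depend on $\xi$. As $k\to\infty$,
\begin{align*}
  E_\alpha(H)&=\exp H(\alpha/K)+O(1/k),\\
  E_\alpha(H;G)&=G(\alpha/K)\exp H(\alpha/K)+O(1/k),
\end{align*}
uniformly for $|\alpha|\le K$ and for $G,H$ in bounded subsets of $P_d$.
\end{Lem}

\begin{proof}
Write $Q=(1+H/k)^k=\sum_\beta q_\beta x^\beta$. Then
$f_{\xi,H}^k=\sum_\beta q_\beta\xi^\beta t^\beta L_\xi^{K-|\beta|}$, so
\eqref{eq:moments} gives the first identity with
\[
  E_\alpha(H)=\sum_\beta q_\beta\frac{(\alpha)_\beta}{(K)_{|\beta|}}.
\]
Consider an urn with $K$ balls, of which $\alpha_j$ have colour $j$, and fix a
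sequence of $|\beta|$ colours in which colour $j$ occurs $\beta_j$ times. The
probability of drawing this sequence is $(\alpha)_\beta/(K)_{|\beta|}$ without
replacement and $(\alpha/K)^\beta$ with replacement. The two differ by at most
the probability that some ball is repeated when drawing with replacement,
which is at most $|\beta|^2/(2K)\le2^{|\beta|}/K$. With
$\|H\|=\sum|h_\beta|$, we obtain
\[
  |E_\alpha(H)-Q(\alpha/K)|
  \le\frac1K\sum_\beta2^{|\beta|}|q_\beta|
  \le\frac1K\Bigl(1+\frac{2^d\|H\|}{k}\Bigr)^k
  \le\frac{\exp(2^d\|H\|)}{K}.
\]
Since $Q(\alpha/K)=\exp H(\alpha/K)+O(1/k)$, the first estimate follows.

The derivative of $f_{\xi,H+zG}^k$ at $z=0$ is $f_{\xi,H}^{k-1}G^\xi$. Thus
the second identity holds with $E_\alpha(H;G)$ the derivative of
$E_\alpha(H+zG)$ at $z=0$. The second estimate follows from the first by
Cauchy's inequality on the circle $|z|=1$.
\end{proof}

From now on $N$ is an odd positive integer, $B=\{0,\dots,N-1\}^n$ and
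$\e(x)=\exp(2\pi\I x)$. The next lemma is due to Gauss.

\begin{Lem}\label{lem:gauss}
There are non-zero numbers $g_b$, $b\in B$, such that
\[
  \e(y\cdot y/N)=\sum_{b\in B}g_b\,\e(b\cdot y/N)\qquad(y\in\Z^n).
\]
\end{Lem}

\begin{proof}
The left-hand side is a function on $(\Z/N)^n$. Each of its Fourier
coefficients is a product of $n$ numbers $N^{-1}S_c$, where
$S_c=\sum_{y\bmod N}\e((y^2-cy)/N)$. Since $N$ is odd,
\[
  |S_c|^2=\sum_{z\bmod N}\e\bigl((z^2-cz)/N\bigr)\sum_{y\bmod N}\e(2yz/N)=N.
  \qedhere
\]
\end{proof}

Fix $q\ge q_0(n,d)$ and put
\[
  J=\Bigl\lceil\tbinom{q-1+n}{n}\big/D\Bigr\rceil,\qquad M=Nq,\qquad
  Y=\{y\in\N^n:|y|<M\}.
\]
Choose points $\xi_1,\dots,\xi_J$ as in Proposition~\ref{prop:span} and let
$a_j\in\C^n$ be a coordinatewise logarithm of $\xi_j$. Define linear
polynomials $H_j(x)=q\,a_j\cdot x$. None of these data depend on $k$.

\begin{Lem}\label{lem:matrix}
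For $\theta\in[0,1]^n$, let $A(\theta)$ be the matrix with entries
\[
  \e(b\cdot y/N)\;G\Bigl(\frac{y+\theta}{M}\Bigr)
  \exp H_j\Bigl(\frac{y+\theta}{M}\Bigr).
\]
Its rows are indexed by $y\in Y$, and its columns by the triples $(j,b,G)$
with $1\le j\le J$, $b\in B$ and $G$ a monomial in $P_d$. Then the rows of
$A(\theta)$ are linearly independent.
\end{Lem}

\begin{proof}
We show that the columns span $\C^Y$. The characters $\e(b\cdot y/N)$ span all
functions on $(\Z/N)^n$, including the indicator function of each residue
class. So it suffices to show that the functions
$G((y+\theta)/M)\exp H_j((y+\theta)/M)$ span all functions on each residue
class in $Y$. The points of such a class are $y=c+Nv$ with $c\in B$ fixed and
$v\in\N^n$, and they satisfy $|v|<q$. On this class,
$\exp H_j((y+\theta)/M)$ is a non-zero constant times $\xi_j^v$, while the
$G((y+\theta)/M)$ form a basis of the polynomials of degree at most $d$ in
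$v$. Proposition~\ref{prop:span} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We keep $N$ and $q$ fixed and let $k\to\infty$. Put
$\nu=\lfloor K/M\rfloor+1$. Then $\nu/K\to1/M$, and $\nu(M-1)\le K<\nu M$ for
large $k$. Every $\alpha$ with $|\alpha|\le K$ can be written uniquely as
$\alpha=\rho+\nu y$ with $\rho\in\{0,\dots,\nu-1\}^n$ and $y\in Y$, and
\begin{equation}\label{eq:position}
  \frac\alpha K=\frac{y+\rho/\nu}{M}+o(1)
\end{equation}
uniformly in $\alpha$. For $\rho=0$, every $y\in Y$ occurs.

Let $\Gamma\subset T$ be the group of points whose coordinates are $\nu$-th
roots of unity. For $b\in B$, let $\omega_b\in T$ have the coordinates
$\e(b_l/(N\nu))$, so that $\omega_b^{\nu y}=\e(b\cdot y/N)$. Since $d\ge2$,
the polynomial
\[
  C(x)=2\pi\I\,\frac{M^2}{N}\,(x_1^2+\dots+x_n^2)
\]
lies in $P_d$. It satisfies $\exp C(y/M)=\e(y\cdot y/N)$. For a family
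$\HH=(H_{jb})$ of elements of $P_d$, indexed by $1\le j\le J$ and $b\in B$,
set
\[
  F_k(\HH)=\frac1{\nu^n}\sum_{\gamma\in\Gamma}\sum_{j=1}^J
  \Bigl(\sum_{b\in B}g_b\,f_{\gamma\omega_b,H_{jb}}^k
  -f_{\gamma,H_j+C}^k\Bigr).
\]
By Lemma~\ref{lem:gauss}, this is a combination of $s=\nu^nJ(N^n+1)$ $k$-th
powers with non-zero coefficients. Let $\HH^0$ be the family with
$H^0_{jb}=H_j$.

\begin{Cl}\label{cl:zero}
For large $k$ there are families $\HH^{(k)}$ with $F_k(\HH^{(k)})=0$ and
$\HH^{(k)}\to\HH^0$.
\end{Cl}

\begin{Cl}\label{cl:span}
For large $k$, the spaces $f^{k-1}P_d$ span $P_K$ as $f$ runs through the
polynomials occurring in $F_k(\HH^{(k)})$.
\end{Cl}

Given the claims, Lemma~\ref{lem:regular}(a) with $\lambda$ the identity shows
that $\rmax_k(n,d)\le s$ for large $k$. Since
$R_k(n,d)\sim K^n/(n!\,D)$ and $\nu\sim K/(Nq)$, it follows that
\[
  \limsup_{k\to\infty}\frac{\rmax_k(n,d)}{R_k(n,d)}
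  \le\frac{n!\,DJ}{q^n}\Bigl(1+\frac1{N^n}\Bigr).
\]
The right-hand side tends to $1$ as $q,N\to\infty$. Together with
$\rmax_k(n,d)\ge R_k(n,d)$, this proves the theorem.
\end{proof}

It remains to establish the two claims.

\begin{proof}[Proof of Claim~\ref{cl:zero}]
By Lemma~\ref{lem:limit}, the terms of $m_\alpha(F_k(\HH))$ depend on $\gamma$
only through the factor $\gamma^\alpha$. Their average over $\Gamma$ vanishes
unless $\alpha=\nu y$ with $y\in Y$. So we need a zero of the polynomial map
\[
  \Psi_k\colon P_d^{JN^n}\longrightarrow\C^Y,\qquad
  \Psi_k(\HH)_y=m_{\nu y}(F_k(\HH)),
\]
whose source and target do not depend on $k$. By Lemma~\ref{lem:limit} and
\eqref{eq:position}, the maps $\Psi_k$ converge locally uniformly to
\[
  \Psi(\HH)_y=\sum_{j=1}^J\Bigl(\sum_{b\in B}g_b\,\e(b\cdot y/N)
  \exp H_{jb}(y/M)-\e(y\cdot y/N)\exp H_j(y/M)\Bigr).
\]
Lemma~\ref{lem:gauss} gives $\Psi(\HH^0)=0$. The Jacobian matrix of $\Psi$ at
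$\HH^0$ is $A(0)$ with its columns multiplied by the non-zero numbers $g_b$.
It is surjective by Lemma~\ref{lem:matrix}.

Restrict to an affine subspace through $\HH^0$ on which this differential
becomes an isomorphism $U$. The derivatives of the holomorphic maps $\Psi_k$
also converge locally uniformly. Hence, for every sufficiently small closed
ball around $\HH^0$ in the subspace, the map
$\HH\mapsto\HH-U^{-1}\Psi_k(\HH)$ is a contraction of that ball into itself
once $k$ is large. Its fixed points give the families $\HH^{(k)}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:span}]
Write $\HH^{(k)}=(H_{jb})$ and fix $\rho\in\{0,\dots,\nu-1\}^n$. For each
triple $(j,b,G)$, the span in question contains
\[
  \frac1{\nu^n}\sum_{\gamma\in\Gamma}(\gamma\omega_b)^{-\rho}\,
  f_{\gamma\omega_b,H_{jb}}^{k-1}\,G^{\gamma\omega_b}.
\]
By Lemma~\ref{lem:limit}, the moments of this polynomial vanish unless
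$\alpha=\rho+\nu y$, in which case they equal
$\e(b\cdot y/N)E_\alpha(H_{jb};G)$. Arrange these numbers in a matrix with
columns $(j,b,G)$ and one row for each $y$ with $|\rho+\nu y|\le K$. By
Lemma~\ref{lem:limit}, equation \eqref{eq:position} and the convergence
$H_{jb}\to H_j$, its rows differ from the corresponding rows of $A(\rho/\nu)$
by $o(1)$, uniformly in $\rho$.

Lemma~\ref{lem:matrix} and the compactness of $[0,1]^n$ provide $\sigma>0$
with $\|zA(\theta)\|\ge\sigma\|z\|$ for all row vectors $z$ and all $\theta$.
Thus, beyond a value of $k$ that does not depend on $\rho$, our matrix has
independent rows. The span then contains every monomial $t^\alpha\in P_K$ with
$\alpha\equiv\rho\pmod\nu$. As $\rho$ was arbitrary, it equals $P_K$.
\end{proof}

\subsection{Dependence on the degree}

\begin{Rem}
For fixed $n$, the convergence in Theorem~\ref{thm:main} is uniform in
$d\ge2$. Indeed, $R_k(n,d)=\prod_{j=1}^n\frac{kd+j}{d+j}\ge k^n(1+n/d)^{-n}$,
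so Theorem~\ref{thm:BS} bounds the ratio by $(1+n/d)^n$ for every $k$. Given
$\varepsilon>0$, this is at most $1+\varepsilon$ for all but finitely many
$d$, and Theorem~\ref{thm:main} covers the remaining values.
\end{Rem}

\begin{Rem}
The hypothesis $d\ge2$ enters only through the quadratic polynomial $C$, and
it cannot be dropped. For $d=1$, the ratio tends to $2$ for binary forms
\cite{CS11} and to $3/2$ for ternary forms \cite{DeP15}.
\end{Rem}

Our argument gives no explicit error term, which leaves the following
question.

\begin{OP}
Is $\rmax_k(1,d)-\rgen_k(1,d)$ bounded for each fixed $d\ge2$?
\end{OP}

\section{Heilbronn's problem}\label{sec:heilbronn}

We now take $n=1$. Theorem~\ref{thm:main} with $d=2$ already gives
$w(k)\le2k/3+o(k)$. Summands of higher degree lead to a better bound, whose
proof is independent of Section~\ref{sec:max}.

\begin{Thm}\label{thm:heilbronn}
Let $h$ and $\nu\le k$ be positive integers with $h\nu\equiv-1\pmod k$. Then
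$t$ is a sum of at most
\[
  k/2+5h+3\nu+1
\]
$k$-th powers of polynomials of degree at most $h+\nu+1$. Moreover, for every
$\varepsilon>0$,
\[
  w(k)\le k/2+O_\varepsilon(k^{3/4+\varepsilon}).
\]
\end{Thm}

We first use local Dirac mixtures to write $t$ as a short sum of powers plus a
remainder of the form $t^{kc}G(t^\nu)$. We then decompose $G$ into powers of
linear polynomials. Roots of unity were used in a related way to write the
constant $1$ as a short sum of powers, with a remainder whose monomials are
themselves $k$-th powers; see \cite{NS79}.

\subsection{Prony's method}

Writing $G\in P_k$ as a sum of $k$-th powers of linear polynomials amounts to
finding a mixture of Dirac measures on the projective line with the moments of
$G$. This is done by the method of Prony and Sylvester. We use it in the
following form; see \cite[Section~1.3]{IK99} and \cite{CS11}. The ideal of
constant coefficient differential operators annihilating a non-zero binary
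form of degree $k$ is generated by two forms, of degrees $r\le k+2-r$. The
binary form is then a sum of at most $k+2-r$ powers of linear forms.

\begin{Lem}\label{lem:prony}
A non-zero polynomial $G$ of degree exactly $\delta\le k$ is a sum of at most
$\max\{\delta+1,\,k+1-\delta\}$ $k$-th powers of elements of $P_1$.
\end{Lem}

\begin{proof}
Let $r$ be as above for the form $y^kG(x/y)$. If $k+2-r\le\delta+1$, we are
done. Otherwise the annihilating operator $\partial_x^{\delta+1}$ is a
multiple of the generator of degree $r$. That generator is then
$\partial_x^r$ up to a scalar. Since $\partial_x^\delta$ does not annihilate
the form, $r=\delta+1$, and so $k+2-r=k+1-\delta$.
\end{proof}

\subsection{Construction of the identity}

\begin{proof}[Proof of Theorem~\ref{thm:heilbronn}]
Put
\[
  c=\frac{h\nu+1}{k},\qquad d=c+\lceil\nu/2\rceil-1,\qquad
  J=\Bigl\lceil\frac h{d+1}\Bigr\rceil .
\]
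Note that $d\ge c\ge1$. For $F\in\C[t]$, let
\[
  \pi(F)=\frac1\nu\sum_{\gamma^\nu=1}\gamma^{-1}F(\gamma t).
\]
This operator keeps the terms whose exponents are congruent to $1$ modulo
$\nu$, and it maps a $k$-th power to a sum of $\nu$ $k$-th powers. The
exponents in this class that lie below $kc$ are $1+\nu y$ with $0\le y<h$. Let
$\lambda\colon P_{kd}\to\C^h$ record the moments with these indices.

Choose $\xi_1,\dots,\xi_J\in\C^\times$ with distinct $\nu$-th powers. By
\eqref{eq:local}, the image of $(L_{\xi_j}^d)^{k-1}P_d$ under $\lambda$
consists of the vectors $y\mapsto(\xi_j^\nu)^yQ(y)$ with $Q\in P_d$. These are
the moment vectors of local Dirac mixtures at $\xi_j^\nu$, and together they
span $\C^h$ by Proposition~\ref{prop:span}(a). By
Lemma~\ref{lem:regular}(b), the $h$ corresponding coefficients of a sum of
$2J$ $k$-th powers of elements of $P_d$ can be prescribed freely.

Let $f_0=(1+t)^{d+1}$. We may thus choose $f_1,\dots,f_{2J}\in P_d$ such that
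$t-\pi(f_0^k+\dots+f_{2J}^k)$ has no terms of degree less than $kc$. All its
exponents are congruent to $kc$ modulo $\nu$, so
\begin{equation}\label{eq:identity}
  t=\pi(f_0^k)+\dots+\pi(f_{2J}^k)+t^{kc}G(t^\nu)
\end{equation}
for some polynomial $G$. Since $\nu\le k$, the largest exponent in $\pi(f_0^k)$
exceeds $kd$, and the other $f_j$ cannot cancel it. Therefore $G$ has degree
exactly
\[
  \delta=\Bigl\lfloor\frac{k(d+1-c)}{\nu}\Bigr\rfloor
  =\Bigl\lfloor\frac{k\lceil\nu/2\rceil}{\nu}\Bigr\rfloor\le k.
\]
From $k\le h\nu+1\le2h\nu$ we get
\[
  \frac{k-1}2\le\delta\le\frac k2+\frac k{2\nu}\le\frac k2+h.
\]
By Lemma~\ref{lem:prony}, $G(u)=\sum_l(a_l+b_lu)^k$ with at most $k/2+h+1$
terms. Hence
\[
  t^{kc}G(t^\nu)=\sum_l\bigl(a_lt^c+b_lt^{c+\nu}\bigr)^k .
\]
Since $d+1>\nu/2$, the other terms of \eqref{eq:identity} contribute at most
$\nu(2J+1)\le4h+3\nu$ powers. All polynomials used have degree at most
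$c+\nu\le h+\nu+1$. This proves the first assertion.

For the second, we use a standard consequence of Weil's bound for Kloosterman
sums \cite[Section~3.1]{Shp12}. For integers $1\le X<k$, the number of pairs
$1\le h,\nu\le X$ with $h\nu\equiv-1\pmod k$ is
\[
  \varphi(k)X^2/k^2+O(k^{1/2+o(1)}).
\]
We may assume $\varepsilon<1/4$. Since $\varphi(k)=k^{1-o(1)}$, this number is
positive for $X=\lfloor k^{3/4+\varepsilon}\rfloor$ and large $k$.
\end{proof}

For small $k$, one can save summands by solving for the low coefficients
directly.

\begin{Ex}[Six seventh powers]\label{ex:seven}
Take $k=7$, $\nu=2$ and $f=1+t+at^2+bt^3$. The coefficients of $t^3$ and $t^5$
in $f^7$ are
\[
  7(b+6a+5)\qquad\text{and}\qquad7(6ab+15b+15a^2+20a+3).
\]
Both vanish when $b=-6a-5$ and $21a^2+100a+72=0$. With this choice,
\[
  \tfrac12\bigl(f(t)^7-f(-t)^7\bigr)=7t+t^7G(t^2),\qquad
  G(u)=\sum_{j=0}^7\binom7jm_ju^j .
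\]
We check that $m_0,\dots,m_7$ are the moments of a mixture of four Dirac
measures. They lie in the ring $\Z[1/105][a]$, which maps to $\mathbb F_{11}$
by $a\mapsto3$. Under this map $f$ becomes $1+t+3t^2-t^3$, the coefficients of
$G$ become $6,5,2,7,4,9,5,10$, and the moment matrix becomes
\[
  (m_{i+j})_{0\le i\le3,\ 0\le j\le4}\equiv
  \begin{pmatrix}
    6&7&9&9&2\\ 7&9&9&2&2\\ 9&9&2&2&7\\ 9&2&2&7&10
  \end{pmatrix}.
\]
Its first four columns are independent over $\mathbb F_{11}$. Its kernel is
spanned by $(10,10,2,9,1)$, the coefficient vector of the squarefree
polynomial
\[
  X^4+9X^3+2X^2+10X+10=(X^2-X-3)(X^2-X-7).
\]
A determinant or discriminant with non-zero reduction is itself non-zero. So
over $\C$, too, the kernel contains a monic quartic with distinct roots
$\xi_1,\dots,\xi_4$. Choose $\lambda_l$ such that
$m_j=\sum_l\lambda_l\xi_l^j$ for $j\le3$. Both sides satisfy the recurrence
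given by the quartic, so they agree for all $j\le7$. We arrive at
\[
  7t=\tfrac12f(t)^7-\tfrac12f(-t)^7-\sum_{l=1}^4\lambda_l\,(t+\xi_lt^3)^7 .
\]
Thus $w(7)\le6$.
\end{Ex}

We do not improve the lower bound, so the order of magnitude of $w(k)$ is
still unknown.

\begin{OP}
Does $w(k)/k$ tend to $1/2$?
\end{OP}

\section{Applications}\label{sec:appl}

\subsection{Binary forms and monomials}

Our results disprove both parts of \cite[Conjecture~1.9]{FLOS18}. The second
part fails even in a range where the first is true.

\begin{Prop}
\leavevmode
\begin{enumerate}
\item[(a)] For each $d\ge2$, the maximal $k$-rank of binary forms of degree
$kd$ is $kd/(d+1)+o(k)$. In particular, it is less than $k$ for large $k$.
\item[(b)] For large $k$ and all $d\ge k-1$, the maximal $k$-rank equals $k$,
while the $k$-rank of $xy^{kd-1}$ is at most
$k/2+O_\varepsilon(k^{3/4+\varepsilon})$.
\end{enumerate}
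\end{Prop}

\begin{proof}
Part (a) is Theorem~\ref{thm:main} for $n=1$. In (b) we have $R_k(1,d)>k-1$,
so the maximal rank is $k$ by Theorem~\ref{thm:BS}. For large $k$, the
identity in Theorem~\ref{thm:heilbronn} uses polynomials of degree at most
$k-1$. Homogenizing them in degree $d$ decomposes $xy^{kd-1}$.
\end{proof}

Carlini and Oneto \cite{CO15} bounded the $k$-rank of $x^ay^b$ by one plus the
larger of the remainders of $a$ and $b$ modulo $k$. It is asked in
\cite[Section~1.3]{FLOS18} whether equality always holds. The answer is no:
their bound for $xy^{20}$ and $k=7$ is seven, whereas Example~\ref{ex:seven}
uses six summands.

\subsection{Entire functions}

Any element of a commutative unital $\C$-algebra can be substituted for $t$ in
the identities of Section~\ref{sec:heilbronn}. In the setting of Heilbronn's
original question this gives the following.

\begin{Prop}
Every entire function $F$ is a sum of at most
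$k/2+O_\varepsilon(k^{3/4+\varepsilon})$ $k$-th powers of entire functions,
and also a sum of six seventh powers. The summands can be taken to be
polynomials in $F$ whose coefficients do not depend on $F$.
\end{Prop}

\begin{thebibliography}{BDOV20}

\bibitem[AH00]{AH00} J.~Alexander and A.~Hirschowitz,
\emph{An asymptotic vanishing theorem for generic unions of multiple points},
Invent. Math. 140 (2000), 303--325.

\bibitem[BC23]{BC23} A.~Taveira Blomenhofer and A.~Casarotti,
\emph{Nondefectivity of invariant secant varieties}, preprint, 2023.

\bibitem[BDOV20]{BDOV20} A.~Bik, J.~Draisma, A.~Oneto and E.~Ventura,
\emph{The monic rank}, Math. Comp. 89 (2020); arXiv:1901.11354.

\bibitem[BS26]{BS26} D.~Brosch and B.~Shapiro,
\emph{A uniform bound for sums of powers of complex forms},
arXiv:2612.09441.

\bibitem[BT15]{BT15} G.~Blekherman and Z.~Teitler,
\emph{On maximum, typical and generic ranks},
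Math. Ann. 362 (2015), 1021--1031.

\bibitem[CO15]{CO15} E.~Carlini and A.~Oneto,
\emph{Monomials as sums of $k$-th powers of forms},
Comm. Algebra 43 (2015), 650--658.

\bibitem[CS11]{CS11} G.~Comas and M.~Seiguer,
\emph{On the rank of a binary form},
Found. Comput. Math. 11 (2011), 65--78.

\bibitem[DeP15]{DeP15} A.~De Paris,
\emph{The asymptotic leading term for maximum rank of ternary forms of a given
degree}, arXiv:1510.08048.

\bibitem[FLOS18]{FLOS18} R.~Fr\"oberg, S.~Lundqvist, A.~Oneto and B.~Shapiro,
\emph{Algebraic stories from one and from the other pockets},
Arnold Math. J. 4 (2018); numbering as in arXiv:1801.01692.

\bibitem[FOS12]{FOS12} R.~Fr\"oberg, G.~Ottaviani and B.~Shapiro,
\emph{On the Waring problem for polynomial rings},
Proc. Natl. Acad. Sci. USA 109 (2012), 5600--5602.

\bibitem[GW18]{GW18} A.~Grosdos Koutsoumpelias and M.~Wageringel,
\emph{Moment ideals of local Dirac mixtures}, arXiv:1809.09934.

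\bibitem[Hay67]{Hay67} W.~K.~Hayman,
\emph{Research Problems in Function Theory}, Athlone Press, London, 1967.

\bibitem[Hay85]{Hay85} W.~K.~Hayman,
\emph{Waring's Problem f\"ur analytische Funktionen},
Bayer. Akad. Wiss. Math.-Natur. Kl. Sitzungsber. 1984 (1985), 1--13.

\bibitem[IK99]{IK99} A.~Iarrobino and V.~Kanev,
\emph{Power Sums, Gorenstein Algebras, and Determinantal Loci},
Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[Kim05]{Kim05} D.-I.~Kim,
\emph{Waring's problem for linear polynomials and Laurent polynomials},
Rocky Mountain J. Math. 35 (2005).

\bibitem[LORS19]{LORS19} S.~Lundqvist, A.~Oneto, B.~Reznick and B.~Shapiro,
\emph{On generic and maximal $k$-ranks of binary forms},
J. Pure Appl. Algebra 223 (2019); arXiv:1711.05014.

\bibitem[NS79]{NS79} D.~J.~Newman and M.~Slater,
\emph{Waring's problem for the ring of polynomials},
J. Number Theory 11 (1979), 477--487.

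\bibitem[Rez13]{Rez13} B.~Reznick,
\emph{Some new canonical forms for polynomials},
Pacific J. Math. 266 (2013), 185--220.

\bibitem[Shp12]{Shp12} I.~E.~Shparlinski,
\emph{Modular hyperbolas}, Jpn. J. Math. 7 (2012), 235--294.

\end{thebibliography}

\end{document}
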